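\documentclass[11pt]{amsart}
\usepackage{mathptmx, amssymb, amsmath, mathtools, enumerate, colonequals, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\cd{\operatorname{cd}}
\def\pd{\operatorname{pd}}
\def\hgt{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Supp{\operatorname{Supp}}
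\def\frakm{\mathfrak{m}}
\def\frako{\mathfrak{o}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
\def\CC{\mathbf{C}}
\def\FF{\mathbf{F}}
\def\PP{\mathbf{P}}
\def\QQ{\mathbf{Q}}
\def\calO{\mathcal{O}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Normal primes of maximal cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke and Lyubeznik proved in 1990 that a prime of height $c$ with normal quotient in a power series ring in $n$ variables has cohomological dimension at most $n-\lfloor n/(c+1)\rfloor-\lfloor (n-1)/(c+1)\rfloor$. We show that this bound is optimal for every odd $c$ and in every characteristic: it is attained for infinitely many $n$, and it exceeds the true maximum by at most one for all large $n$. The resulting Barth--Lefschetz theorem for projectively normal varieties is optimal as well. The main step is a linkage construction that replaces a reducible scheme by a normal variety while preserving its higher local cohomology.
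\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The cohomological dimension $\cd(R,I)$ of an ideal $I$ in a noetherian ring $R$ is the largest $q$ such that $H^q_I(R)\neq0$. It is a lower bound for the number of equations needed to cut out $V(I)$, and it governs the range in which Lefschetz theorems hold for $V(I)$. Let $R=k[[x_1,\dots,x_n]]$ with $k$ algebraically closed. Faltings \cite{Fa} proved that $\cd(R,I)\le n-\lfloor (n-1)/c\rfloor$ if the minimal primes of $I$ have height at most $c$, and Lyubeznik \cite{Ly1} showed that suitable unions of subvarieties attain this bound. Huneke and Lyubeznik \cite[Theorem~5.1\,(iii)]{HL} then proved a much stronger estimate for a prime $P$ of height $0<c<n$ such that $R/P$ is normal:
\begin{equation}
\label{eq:HL}
\cd(R,P)\ \le\ n-\fl{\frac{n}{c+1}}-\fl{\frac{n-1}{c+1}}.
\end{equation}
In this paper we show that \eqref{eq:HL} is optimal when $c$ is odd.

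To our knowledge, it has not been known whether \eqref{eq:HL} is optimal, or even whether it has the right order of growth for fixed $c$; see \cite{WZ} for a survey of such bounds. The standard normal examples fall far short of it. Generic determinantal ideals of fixed height have cohomological dimension of order $\sqrt n$ in characteristic $0$ \cite{BS}, and in characteristic $p$ their cohomological dimension equals their height \cite{PS1}. Dao, Huneke, and Schweig \cite{DHS} proved a logarithmic bound for squarefree monomial ideals of height two whose quotients satisfy Serre's condition $(S_2)$, and took this as a sign that the bounds of \cite{HL} might be improved asymptotically under suitable assumptions. In the other direction, Dao and Takagi \cite[Question~3.10]{DT} asked whether \eqref{eq:HL} holds under $(S_2)$ alone, and gave squarefree monomial ideals of odd height with $(S_2)$ quotients for which equality holds; Dao and Vu \cite{DV} proved the inequality for all squarefree monomial ideals with $(S_2)$ quotient. The examples of \cite{DT} are the closest to ours. They are unions of linear spaces, however, so they are neither irreducible nor regular in codimension one.

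\subsection*{Results}

Our first theorem shows that a normal prime of height $2t-1$ can have the largest cohomological dimension that Faltings' bound allows for an arbitrary ideal of pure height $t$.

\begin{theorem}[Optimality of the Huneke--Lyubeznik bound]
\label{thm:local}
Let $k$ be an algebraically closed field, let $t\ge2$, and set $c=2t-1$. Assume that either $n\ge4t$ is a multiple of $t$, or $n>t(t+2)$. Then $R=k[[x_1,\dots,x_n]]$ contains a prime $P$ of height $c$ such that $R/P$ is normal and
\[
\cd(R,P)=n-\fl{\frac{n-1}{t}}.
\]
This number equals the right hand side of \eqref{eq:HL} if $n$ is congruent to one of $0,1,\dots,t$ modulo $c+1$, and it is smaller by one otherwise.
\end{theorem}

For instance, if $n\ge8$ and $n\not\equiv3\pmod 4$, then the largest cohomological dimension of a normal prime of height three is exactly $\lfloor n/2\rfloor+1$. The examples are singularities of projective varieties, whose global topology is also extremal:

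\begin{theorem}[Optimality of the Barth theorem for projectively normal varieties]
\label{thm:global}
Let $k$, $t$, $c$, and $n$ be as in Theorem~\ref{thm:local}, and set $m=\lceil n/t\rceil$. There is a homogeneous prime $P$ of height $c$ in $S=k[x_0,\dots,x_n]$ such that $S/P$ is normal and $\cd(S,P)=n-m+1$. Moreover, $Y=\Proj(S/P)$ satisfies
\[
H^i(\PP^n,Y;\Lambda)=0\quad\text{for } i<m,\qquad\text{and}\qquad H^m(\PP^n,Y;\Lambda)\neq0.
\]
Here $\Lambda=\FF_\ell$ for any prime $\ell$, including the characteristic of $k$, or $\Lambda=\QQ$ if $k=\CC$.
\end{theorem}

When $c+1$ divides $n$, this homogeneous prime attains the bound \eqref{eq:HL} in $n+1$ variables, and $m$ is the first degree in which that bound allows $H^*(\PP^n,Y;\QQ)$ to be nonzero; see Corollary~\ref{cor:Barth}. The proofs proceed as follows:
\begin{enumerate}[\quad\rm(1)]
\item A reduced projective scheme whose coordinate ring satisfies $(S_2)$, and which is a local complete intersection in codimension one, is doubly linked to a projectively normal variety with the same higher local cohomology near a given point --- (\S\ref{sec:models}).

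\item Lyubeznik's arrangement of linear spaces of codimension $t$ contains a scheme of codimension $2t-1$ to which (1) applies, and which retains the higher local cohomology of the arrangement --- (\S\ref{sec:skeleton}).

\item The two theorems follow, as does a linear lower bound in each even height $c\ge4$ --- (\S\ref{sec:applications}).
\end{enumerate}
The idea of recovering $(S_2)$ by passing from codimension $t$ to codimension $2t-1$ is already present in the monomial examples of \cite{DT}. The use of general links to improve singularities goes back to \cite{PS2}; see also \cite{HU}. Local cohomology is not an invariant of linkage, and the new point in (1) is a choice of link that is general enough to be normal but special enough to preserve it.

We do not determine the maximum in all cases. A gap of one remains for the other residues of $n$ in Theorem~\ref{thm:local}, our lower bound in even height has a smaller slope than \eqref{eq:HL}, and we prove nothing about the growth in height two.

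\subsection*{Notation}

Throughout, $k$ is an algebraically closed field and $S=k[x_0,\dots,x_n]$. We write $V(-)$ and $D(-)$ for closed and principal open subsets of an affine spectrum, and $V_+(-)$ and $D_+(-)$ for their counterparts in $\PP^n$. At a point of $\PP^n$, forms are viewed as elements of the local ring by trivializing $\calO(1)$. Isomorphisms of $S$-modules need not preserve gradings. A statement about \emph{general} forms is one that holds on a dense open subset of the space of choices.

The coefficient field $\Lambda$ is always as in Theorem~\ref{thm:global}. Cohomology with coefficients in $\FF_\ell$ is \'etale, and cohomology with coefficients in $\QQ$ is singular. In both cases $H^i(\PP^n,Y;\Lambda)=H^i_c(\PP^n-Y,\Lambda)$.

\section{Recollections on supports, linkage, and general forms}
\label{sec:recollections}

This section collects the standard tools in the form in which we use them. We include the short proofs, since the characteristic is arbitrary.

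\subsection{Cohomology with supports}

Let $A$ be a noetherian ring and $X=\Spec A$. For a locally closed subset $T\subset X$, write $H^q_T\colonequals H^q_T(X,\calO_X)$. This $A$-module may be computed on any open subset of $X$ containing $T$. For closed subsets $V\subset W$, there is an exact sequence \cite[\S1]{Ha}
\begin{equation}
\label{eq:supports}
\cdots\to H^q_V\to H^q_W\to H^q_{W-V}\to H^{q+1}_V\to\cdots.
\end{equation}

\begin{lemma}
\label{lem:residual}
Let $K\subset A$ be an ideal, let $f_1,\dots,f_c\in K$, and set $T=V(f_1,\dots,f_c)-V(K)$. Then $H^q_K(A)\simeq H^{q-1}_T$ for $q\ge c+2$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:supports} to $V(K)\subset V(f_1,\dots,f_c)$, and use that $H^q_{(f_1,\dots,f_c)}(A)=0$ for $q>c$.
\end{proof}

On the topological side, we only need the following form of Artin vanishing.

\begin{lemma}
\label{lem:Artin}
Let $M$ be a smooth separated $k$-scheme of finite type and pure dimension $N$ that is a union of $a$ affine open subsets. Then $H^i_c(M,\Lambda)=0$ for $i\le N-a$.
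\end{lemma}

\begin{proof}
Suppose first that $M$ is affine. If $\Lambda=\QQ$, or $\Lambda=\FF_\ell$ with $\ell$ invertible in $k$, then the claim is Poincar\'e dual to the classical vanishing of $H^i(M,\Lambda)$ for $i>N$. If $\Lambda=\FF_p$ and $k$ has characteristic $p$, then $\FF_p[N]$ is perverse on $M$ \cite[\S4.4]{BBLSZ}, and a perverse $\FF_p$-sheaf on an affine variety has compactly supported cohomology only in degree $0$ \cite[Theorem~1.1]{BBLSZ}.

In general, write $M=U\cup U'$ with $U'$ affine and $U$ a union of $a-1$ affine open subsets. Then $U\cap U'$ is also a union of $a-1$ affine open subsets. The claim follows by induction from the exact sequence
\[
H^i_c(U,\Lambda)\oplus H^i_c(U',\Lambda)\to H^i_c(M,\Lambda)\to H^{i+1}_c(U\cap U',\Lambda).\qedhere
\]
\end{proof}

\subsection{Linkage}

Let $K\subset S$ be an ideal of height $c$. By the Auslander--Buchsbaum formula, the ring $S/K$ is equidimensional and satisfies $(S_2)$ if and only if
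\begin{equation}
\label{eq:S2}
\pd_{S_Q}(S/K)_Q\le\max\{c,\ \hgt Q-2\}\qquad\text{for all primes } Q\subset S.
\end{equation}
For fixed $c$, this condition depends only on the supports of the modules $\Ext^q_S(S/K,S)$ with $q>c$.

Now assume that $K$ is unmixed, and let $f=(f_1,\dots,f_c)$ be a regular sequence in $K$ that does not generate $K$. The \emph{link} $K'\colonequals(f):K$ is unmixed of height $c$, and $K=(f):K'$ \cite[\S1]{PS2}. Moreover,
\[
V(f)=V(K)\cup V(K')\qquad\text{and}\qquad V(K')=\Supp\big(K/(f)\big).
\]
The next lemma is the well-known invariance of deficiency modules under even linkage; see \cite{Sc}.

\begin{lemma}
\label{lem:even}
For $q>c$, the isomorphism class of $\Ext^q_S(S/K',S)$ depends only on $K$, and not on $f$.
\end{lemma}

\begin{proof}
Set $B=S/(f)$ and $\omega=\Ext^c_S(S/K,S)$. On $B$-modules, we have $\Ext^c_S(-,S)\simeq\Hom_B(-,B)$. Thus $\omega\simeq(0:_BK)=K'/(f)$, which gives an exact sequence
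\[
0\to\omega\to B\to S/K'\to0.
\]
As $\Ext^q_S(B,S)=0$ for $q\neq c$, we get $\Ext^q_S(S/K',S)\simeq\Ext^{q-1}_S(\omega,S)$ for $q\ge c+2$. Similarly, $\Ext^{c+1}_S(S/K',S)$ is the cokernel of $B\to\Hom_B(\omega,B)$. Every map $\omega\to B$ lands in $(0:_BK)=\omega$, so this cokernel is $\End_S(\omega)/S\cdot\mathrm{id}$.
\end{proof}

The behavior of links in codimension one will be controlled by a determinant.

\begin{definition}
Let $A$ be a regular local ring, let $K\subset A$ be an ideal generated by a regular sequence of length $c$, and let $f_1,\dots,f_c\in K$. Write $\det_K(f)\in A/K$ for the determinant of the classes of the $f_i$ in the free $A/K$-module $K/K^2$; it is well defined up to a unit. We say that $f$ is \emph{simply degenerate along $K$} if $A/K$ is a discrete valuation ring and $\det_K(f)$ is a uniformizer.
\end{definition}

\begin{lemma}
\label{lem:simple}
If $f$ is simply degenerate along $K$, then it is also simply degenerate along $K'=(f):K$. In particular, $A/K'$ is regular.
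\end{lemma}

\begin{proof}
A square matrix over a discrete valuation ring whose determinant is a uniformizer has corank one over the residue field. After reordering the $f_i$, we may therefore write $K=(f_1,\dots,f_{c-1},y)$ and
\[
f_c\equiv yz\pmod{(f_1,\dots,f_{c-1})}
\]
for some $y,z\in A$. The image of $z$ in $A/K$ is $\det_K(f)$, so $f_1,\dots,f_{c-1},y,z$ is a regular system of parameters of $A$. It follows that $K'=(f_1,\dots,f_{c-1},z)$, and that $\det_{K'}(f)=y$ is a uniformizer of $A/K'$.
\end{proof}

\subsection{General forms in an ideal}

\begin{lemma}
\label{lem:Bertini}
Let $K\subset S$ be a homogeneous ideal generated in degrees less than $d$, and let $1\le c\le n$. General forms $g_1,\dots,g_c\in K_d$ have the following properties.
\begin{enumerate}[\quad\rm(1)]
\item Given $a_1,\dots,a_c\in S_d$, the scheme $V_+(a_1+g_1,\dots,a_c+g_c)$ is smooth of codimension $c$ at each of its points outside $V_+(K)$.

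\item Given a point $\eta\in\PP^n$ at which $K_\eta$ needs at least $c$ generators, the $g_i$ form part of a minimal generating set of $K_\eta$.

\item Suppose that $Z=\Proj(S/K)$ is reduced of pure codimension $c$, with $2\le c<n$. At each codimension one point $\eta$ of the smooth locus of $Z$, the sequence $g$ either generates $K_\eta$ or is simply degenerate along $K_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a closed point $x\in\PP^n$, the space $K_{d-1}$ generates $K_x$, and $S_1$ surjects onto $\calO_x/\frakm_x^2$. Hence
\begin{equation}
\label{eq:jets}
K_d\to K_x/\frakm_x^2K_x\qquad\text{is surjective.}
\end{equation}

(1) Fix $x\notin V_+(K)$. By \eqref{eq:jets}, the tuples $g$ for which all the $a_i+g_i$ vanish at $x$ and have linearly dependent differentials there form a subset of codimension $c+(n-c+1)=n+1$. As $x$ varies in a space of dimension $n$, a general tuple lies in none of these subsets.

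(2) The space $K_d$ spans the $\kappa(\eta)$-vector space $K_\eta/\frakm_\eta K_\eta$. Linear independence of the $g_i$ in this space is therefore a nonempty open condition on $K_d^{\oplus c}$.

(3) Fix a closed point $x$ of the smooth locus $Z^\circ$. In a basis of $K_x/K_x^2$, the tuple $g$ gives a $c\times c$ matrix over $\calO_{Z,x}$, and by \eqref{eq:jets} its class modulo $\frakm_x^2$ is arbitrary. Suppose that its determinant lies in $\frakm_x^2$. Then either the matrix has corank at least two at $x$, a condition of codimension $4$, or it has corank one and the differential of the determinant vanishes at $x$, a condition of codimension $1+\dim Z\ge2$. For general $g$, the set of such $x$ thus has codimension at least two in $Z^\circ$. So the determinant vanishes to order at most one along each prime divisor of $Z^\circ$. Where it is a unit, $g$ generates $K$ by Nakayama's lemma.
\end{proof}

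\section{Normal models via linkage}
\label{sec:models}

We now show how to make a scheme normal without losing its higher local cohomology. By Lemma~\ref{lem:residual}, this cohomology is determined by a locally closed subset of any link. We shall keep that subset fixed near a chosen point, and move everything else into general position.

\begin{notation}
\label{not:models}
Fix $c$ with $2\le c\le n-2$, and a homogeneous radical ideal $I\subset S$ whose minimal primes all have height $c$. Assume that $S/I$ satisfies $(S_2)$, and that $Z=\Proj(S/I)$ is a local complete intersection at each of its codimension one points. Fix also a closed point $o\in\PP^n$.
\end{notation}

\begin{theorem}[Existence of normal models]
\label{thm:model}
There exist a homogeneous prime $P\subset S$ of height $c$ and a form $u$ of positive degree with $u(o)\neq0$ such that, writing $Y=\Proj(S/P)$, one has the following:
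\begin{enumerate}[\quad\rm(1)]
\item The ring $S/P$ is normal.
\item $H^q_P(S)\simeq H^q_I(S)_u$ for $q\ge c+2$.
\item $H^i_c(\PP^n-Y,\Lambda)\simeq H^i_c(D_+(u)-Z,\Lambda)$ for $i<n-c$ and every $\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{The first link}

This link is a general one.

\begin{construction}
\label{cons:first}
Choose $d$ larger than the degrees of a set of generators of $I$, and choose general forms $f_1,\dots,f_c\in I_d$. Since $Z$ is reduced, it has only finitely many singular points of codimension one. By Lemma~\ref{lem:Bertini}, we may assume the following:
\begin{enumerate}[\quad\rm(a)]
\item The scheme $V_+(f)$ is smooth of codimension $c$ outside $Z$.
\item The $f_i$ generate $I$ at the generic points of $Z$, and at its singular points of codimension one.
\item At every other codimension one point of $Z$, the sequence $f$ generates $I$ or is simply degenerate along~$I$.
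\end{enumerate}
By (a), the sequence $f$ is regular, and by the choice of $d$ it does not generate $I$. Set
\[
I'\colonequals(f):I\qquad\text{and}\qquad Z'\colonequals\Proj(S/I').
\]
\end{construction}

\begin{lemma}
\label{lem:first}
The scheme $Z'-Z$ is smooth, and $I'=(f)$ along it. The set $Z\cap Z'$ has codimension at least $c+1$ in $\PP^n$. At each point $\eta\in Z\cap Z'$ of codimension $c+1$, the sequence $f$ is simply degenerate along $I'_\eta$.
\end{lemma}

\begin{proof}
Outside $Z$ we have $I'=(f)$, so the first claim follows from (a). The set $Z\cap Z'$ consists of the points of $Z$ at which $f$ fails to generate $I$. Hence (b) gives the second claim. By (b) and (c), the sequence $f$ is simply degenerate along $I_\eta$, so the last claim follows from Lemma~\ref{lem:simple}.
\end{proof}

\subsection{The second link}

Linking back by $f$ would return $I$. We instead perturb $f$ by elements of $I'^2$, after multiplying by forms that make the degrees match.

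\begin{construction}
\label{cons:second}
Choose $e\ge1$ such that $I'^2$ is generated in degrees less than $d+e$. Choose general forms $u_1,\dots,u_c\in S_e$, and set $u=u_1\cdots u_c$. We may assume that $u$ does not vanish at $o$, at the generic points of $Z'$, or at the finitely many points of $Z\cap Z'$ of codimension $c+1$ in $\PP^n$. By Bertini's theorem for the very ample bundle $\calO(e)$, the $u_i$ cut out smooth divisors on $Z'-Z$, and for general $u_i$ these have no common component. Thus the divisor of $u$ on $Z'-Z$ is reduced.

Next, choose general forms $g_1,\dots,g_c\in(I'^2)_{d+e}$, and set
\[
F_i\colonequals u_if_i+g_i\in I'.
\]
By Lemma~\ref{lem:Bertini}\,(1), the scheme $V_+(F)$ is smooth of codimension $c$ outside $Z'$. In particular, $F$ is a regular sequence. Set
\[
P\colonequals(F):I'\qquad\text{and}\qquad Y\colonequals\Proj(S/P).
\]
\end{construction}

The key property of this choice is that it does not move the intersection with $Z'$, except along $u=0$.

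\begin{lemma}
\label{lem:intersection}
In $\Spec S$, we have $V(P)\cap V(I')=\big(V(I)\cup V(u)\big)\cap V(I')$. Consequently,
\begin{equation}
\label{eq:same}
V(F)-V(P)=\big(V(f)-V(I)\big)\cap D(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be a prime containing $I'$. Then $Q\notin V(P)$ if and only if $F$ generates $I'_Q$. Since $g_i\in I'^2\subset QI'$, Nakayama's lemma shows that this holds if and only if $u_1f_1,\dots,u_cf_c$ generate $I'_Q$.

If $u_i\in Q$ for some $i$, then $u_if_i\in QI'$, and the remaining $c-1$ elements cannot generate the ideal $I'_Q$ of height $c$. So $Q\in V(P)$. If $u\notin Q$, then the condition says that $f$ generates $I'_Q$, which means that $Q$ does not contain $(f):I'=I$. This proves the first claim. The second follows since $V(F)=V(P)\cup V(I')$ and $V(f)=V(I)\cup V(I')$.
\end{proof}

\begin{proposition}
\label{prop:normal}
The ring $S/P$ is a normal domain, and $P$ has height $c$.
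\end{proposition}

\begin{proof}
By Lemma~\ref{lem:intersection}, the ideal $P$ is contained in the homogeneous maximal ideal. So it is a link of $I'$, and is unmixed of height $c$. As $I$ is also a link of $I'$, Lemma~\ref{lem:even} gives
\[
\Ext^q_S(S/P,S)\simeq\Ext^q_S(S/I,S)\qquad\text{for } q>c.
\]
Hence $S/P$ satisfies $(S_2)$ by \eqref{eq:S2}.

We next show that $Y$ is regular in codimension one. Outside $Z'$ it agrees with $V_+(F)$, so it is smooth there. By Lemmas~\ref{lem:first} and~\ref{lem:intersection} and the choice of $u$, the set $Y\cap Z'$ has codimension at least $c+1$ in $\PP^n$. Let $\eta$ be a point of this set of codimension $c+1$. There are two cases:
\begin{enumerate}[\quad\rm(i)]
\item If $\eta\in Z$, then $u$ is a unit at $\eta$, and $f$ is simply degenerate along $I'_\eta$ by Lemma~\ref{lem:first}.
\item If $\eta\notin Z$, then $f$ generates $I'_\eta$, the ring $\calO_{Z',\eta}$ is a discrete valuation ring, and $u(\eta)=0$. Since the divisor of $u$ on $Z'-Z$ is reduced, $u$ is a uniformizer.
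\end{enumerate}
As $F_i\equiv u_if_i\pmod{I'^2}$, we have $\det_{I'}(F)=u\cdot\det_{I'}(f)$ at $\eta$. In both cases this is a uniformizer of $\calO_{Z',\eta}$. So $F$ is simply degenerate along $I'_\eta$, and $Y$ is regular at $\eta$ by Lemma~\ref{lem:simple}.

The punctured cone over $Y$ is smooth over $Y$, and the vertex has codimension $n+1-c\ge2$ in the cone. Thus $S/P$ satisfies $(R_1)$, and it is normal by Serre's criterion. It is a domain because a graded ring with degree zero part $k$ has connected spectrum.
\end{proof}

\subsection{Comparison of cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Take $P$ and $u$ from Construction~\ref{cons:second}. Part (1) is Proposition~\ref{prop:normal}.

For (2), let $T\subset\Spec S$ be the locally closed set in \eqref{eq:same}. Apply Lemma~\ref{lem:residual} to the sequence $F$ in $P\subset S$, and to the sequence $f$ in $IS_u\subset S_u$. For $q\ge c+2$, this gives
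\[
H^q_P(S)\simeq H^{q-1}_T\simeq H^q_I(S_u)=H^q_I(S)_u.
\]

For (3), let $T_+\subset\PP^n$ be the locally closed set corresponding to $T$. By \eqref{eq:same}, it is closed in $\PP^n-Y$ with complement $\PP^n-V_+(F)$, and it is closed in $D_+(u)-Z$ with complement $D_+(u)-V_+(f)$. Each complement is smooth of dimension $n$ and is a union of $c$ affine open subsets. By Lemma~\ref{lem:Artin}, its compactly supported cohomology vanishes in degrees at most $n-c$. The two excision sequences then give
\[
H^i_c(\PP^n-Y,\Lambda)\simeq H^i_c(T_+,\Lambda)\simeq H^i_c(D_+(u)-Z,\Lambda)\qquad\text{for } i<n-c.\qedhere
\]
\end{proof}

\begin{remark}
Some restriction on the second link is necessary. The ideal of maximal minors of a generic $s\times(s+1)$ matrix is evenly linked to a complete intersection of height two \cite{PS2}, but in characteristic $0$ its cohomological dimension is $s+1$ \cite{BS}.
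\end{remark}

\section{A skeleton of a subspace arrangement}
\label{sec:skeleton}

In this section we construct the scheme to which Theorem~\ref{thm:model} will be applied. The monomial examples of \cite{DT} will not do: at certain points of codimension one they look like $2t$ coordinate axes, which is not a complete intersection. We use general complete intersections in place of coordinate subspaces, so that only two branches meet at such points.

\begin{notation}
\label{not:arrangement}
Let $t$, $c=2t-1$, and $n$ be as in Theorem~\ref{thm:local}. Set $m=\lceil n/t\rceil$ and $j=mt-n$, so that $0\le j<t$. Either hypothesis on $n$ gives $m\ge j+4$. It follows that $m\ge4$, and that
\begin{equation}
\label{eq:numerics}
(m-1)t<n,\qquad m(t-1)\le n-4,\qquad n-m\ge2t.
\end{equation}
For the last inequality, note that $n-m=m(t-1)-j\ge4(t-1)$.

Choose $mt$ linear forms in $x_1,\dots,x_n$, any $n$ of which are linearly independent. Divide them into $m$ groups of size $t$, and let $\frakp_1,\dots,\frakp_m\subset S$ be the ideals generated by these groups. For $A\subset\{1,\dots,m\}$, set $\frakp_A=\sum_{a\in A}\frakp_a$ and $L_A=V_+(\frakp_A)$. We abbreviate $L_{\{a\}}$ to $L_a$ and $L_{\{a,b\}}$ to $L_{ab}$.

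If $|A|<m$, then $\frakp_A$ has height $|A|t$. The sum of all the $\frakp_a$ is $\frako\colonequals(x_1,\dots,x_n)$, the ideal of the point $o=[1:0:\cdots:0]$. Finally, set
\[
J\colonequals\frakp_1\cdots\frakp_m\qquad\text{and}\qquad L\colonequals L_1\cup\dots\cup L_m.
\]
\end{notation}

\subsection{The arrangement}

Although $S/J$ does not satisfy $(S_2)$, it satisfies the inequality \eqref{eq:S2} for the larger height $c$.

\begin{lemma}
\label{lem:depthJ}
The ideal $J$ is radical, and $\pd_{S_Q}(S/J)_Q\le\max\{c,\ \hgt Q-2\}$ for all primes $Q$.
\end{lemma}

\begin{proof}
Let $G^a$ be the truncated Koszul complex resolving the ideal $\frakp_a$; it has length $t-1$. Let $G$ be the complex $G^1\otimes\cdots\otimes G^m\to S$. It has length $m(t-1)+1\le n-3$, and $H_0(G)=S/J$.

Let $Q$ be a prime not containing $\frako$. Set $A=\{a\mid\frakp_a\subset Q\}$ and $s=|A|<m$. After a linear change of coordinates, the $\frakp_a$ with $a\in A$ are generated by disjoint sets of variables. Hence $\bigotimes_{a\in A}G^a$ resolves $\prod_{a\in A}\frakp_a=\bigcap_{a\in A}\frakp_a$. It follows that $G_Q$ is acyclic, that $J_Q$ is radical, and that
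\[
\pd_{S_Q}(S/J)_Q\le s(t-1)+1.
\]
The right hand side is at most $c$ if $s\le2$, and at most $st-2\le\hgt Q-2$ if $s\ge3$.

The homology of $G$ in positive degrees is thus supported on $V(\frako)$, whose codimension $n$ exceeds the length of $G$. The acyclicity lemma \cite[Lemme~I.1.8]{PS1}, applied at a minimal prime of this support, shows that $G$ is acyclic. So $\pd_S(S/J)\le n-3$. This gives the required inequality at primes containing $\frako$. It also shows that no such prime is associated to $J$, and so $J$ is radical.
\end{proof}

The first part of the next lemma is Lyubeznik's computation from \cite{Ly1}, and the second is its topological counterpart.

\begin{lemma}
\label{lem:cohJ}
One has the following:
\begin{enumerate}[\quad\rm(1)]
\item $H^q_J(S)=0$ for $q>n-m+1$, and $H^{n-m+1}_J(S)_\frako\neq0$.
\item Let $D\subset\PP^n$ be an affine open neighborhood of $o$. Then $H^i_c(D-L,\Lambda)$ is zero for $i<m$, and nonzero for $i=m$.
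\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le s<m$, the first inequality in \eqref{eq:numerics} gives
\begin{equation}
\label{eq:proper}
s(t-1)\le(m-1)(t-1)\le n-m.
\end{equation}

(1) Consider the Mayer--Vietoris spectral sequence \cite[Theorem~2.1]{Ly3}
\[
E_1^{1-s,\,q}=\bigoplus_{|A|=s}H^q_{\frakp_A}(S)\ \Longrightarrow\ H^{q+1-s}_J(S),\qquad 1\le s\le m.
\]
For $s<m$, the only nonzero term has $q=st$. Its total degree is $s(t-1)+1$, which is at most $n-m+1$ by \eqref{eq:proper}. For $s=m$, the only nonzero term is $H^n_\frako(S)$, in total degree $n-m+1$. This proves the vanishing. The term $H^n_\frako(S)$ receives no differential because it lies in the leftmost column, and it supports none because it has maximal total degree. It is therefore a subquotient of $H^{n-m+1}_J(S)$, and it is nonzero at $\frako$.

(2) On $D$, the extension by zero of $\Lambda_{D-L}$ is resolved by the complex with $\bigoplus_{|A|=s}\Lambda_{L_A\cap D}$ in degree $s$, where $L_\varnothing=\PP^n$. This gives a spectral sequence
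\[
E_1^{s,\,i}=\bigoplus_{|A|=s}H^i_c(L_A\cap D,\Lambda)\ \Longrightarrow\ H^{s+i}_c(D-L,\Lambda),\qquad 0\le s\le m.
\]
For $s<m$, the variety $L_A\cap D$ is smooth and affine of dimension $n-st$. By Lemma~\ref{lem:Artin} and \eqref{eq:proper}, the nonzero terms have total degree at least $n-s(t-1)\ge m$. For $s=m$, the only nonzero term is $H^0_c(\{o\},\Lambda)=\Lambda$, in total degree $m$. This term lies in the rightmost column and has minimal total degree, so it survives.
\end{proof}

\subsection{The skeleton}

\begin{construction}
\label{cons:skeleton}
For each $a$, set $\frakq_a=\prod_{b\neq a}\frakp_b$, an ideal generated in degree $m-1$. Choose a sequence $h_a=(h_{a,1},\dots,h_{a,t-1})$ of general forms of degree $m$ in $\frakq_a$. Set
\[
I\colonequals J+(h_1)+\dots+(h_m),\qquad Z\colonequals\Proj(S/I),\qquad Z_a\colonequals L_a\cap V_+(h_a).
\]
On the projective space $L_a$, the ideal $\frakq_a$ cuts out $\bigcup_{b\neq a}L_{ab}$, which has codimension $t$. By Lemma~\ref{lem:Bertini}\,(1) applied to $L_a$, the scheme $Z_a$ is smooth of codimension $t-1$ in $L_a$ away from this set. Hence $h_a$ is a regular sequence on $S/\frakp_a$.

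Since $(h_b)\subset\frakp_a$ for $b\neq a$, we have $Z\cap L_a=Z_a$. Thus $Z=\bigcup_aZ_a$ has pure codimension $c$ in $\PP^n$, and it contains every $L_{ab}$.
\end{construction}

\begin{proposition}
\label{prop:skeleton}
The ideal $I$ satisfies the hypotheses of Notation~\ref{not:models}.
\end{proposition}

\begin{proof}
We have $2\le c\le n-2$ by \eqref{eq:numerics}. As $J$ is radical, $S/J$ embeds in $\prod_aS/\frakp_a$, and the elements of $h_a$ have nonzero image only in the $a$-th factor. Therefore
\[
I/J\simeq\bigoplus_a\,(h_a)\cdot S/\frakp_a.
\]
The $a$-th summand is the kernel of $S/\frakp_a\to S/(\frakp_a+(h_a))$, and these two rings are complete intersections of codimensions $t\le c-1$ and $c$. So $\pd_S(I/J)\le c-1$. Lemma~\ref{lem:depthJ} and the exact sequence
\[
0\to I/J\to S/J\to S/I\to0
\]
now show that $I$ satisfies \eqref{eq:S2}. Thus $S/I$ is equidimensional and satisfies $(S_2)$.

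Away from the $L_{ab}$, the scheme $Z$ is the disjoint union of the $Z_a$, so it is smooth. Each $L_{ab}$ has codimension $2t=c+1$ in $\PP^n$. Hence $S/I$ is generically reduced, and therefore reduced.

It remains to examine $Z$ at the generic point $\eta$ of $L_{ab}$. Since $m\ge4$, this point lies on no third member of the arrangement. So at $\eta$ we have $\frakq_a=\frakp_b$ and $\frakq_b=\frakp_a$, while every other $\frakq_e$ equals $J=\frakp_a\frakp_b$. By Lemma~\ref{lem:Bertini}\,(2), there are elements $y$ and $z$ of the local ring such that $\frakp_b=(h_a,y)$ and $\frakp_a=(h_b,z)$. Then
\[
I_\eta=(h_a,h_b)+\frakp_a\frakp_b=(h_a,h_b,yz)
\]
is generated by $2(t-1)+1=c$ elements, as required.
\end{proof}

\begin{proposition}
\label{prop:compare}
One has the following:
\begin{enumerate}[\quad\rm(1)]
\item $H^q_I(S)\simeq H^q_J(S)$ for $q>c$.
\item $H^i_c(D-L,\Lambda)\simeq H^i_c(D-Z,\Lambda)$ for $i\le n-c$ and every affine open subset $D\subset\PP^n$.
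\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $I\subset\frakp_a+\frakp_b$ for $a\neq b$, the set $V(J)-V(I)$ is the disjoint union of its closed subsets
\[
T_a\colonequals V(\frakp_a)-V(\frakp_a+(h_a)).
\]
The ideals $\frakp_a$ and $\frakp_a+(h_a)$ are generated by $t\le c-1$ and $c$ elements, respectively. So \eqref{eq:supports} gives $H^q_{T_a}=0$ for $q\ge c$. Hence $H^q_{V(J)-V(I)}=0$ for $q\ge c$, and the claim follows from \eqref{eq:supports} for $V(I)\subset V(J)$.

(2) The complement of $D-L$ in $D-Z$ is the disjoint union of the closed subsets $(L_a-Z_a)\cap D$. Each of these is smooth of dimension $n-t$ and is a union of $t-1$ affine open subsets. By Lemma~\ref{lem:Artin}, its compactly supported cohomology vanishes in degrees at most $n-2t+1=n-c$. Now use the excision sequence.
\end{proof}

\section{Applications to cohomological dimension and Barth theorems}
\label{sec:applications}

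We combine the two constructions. Keep Notation~\ref{not:arrangement}, and let $I$ be the ideal of Construction~\ref{cons:skeleton}. By Proposition~\ref{prop:skeleton}, we may apply Theorem~\ref{thm:model} to $I$ and $o$. Let $P$, $Y$, and $u$ be the resulting prime, variety, and form; note that $u\notin\frako$.

\subsection{Cohomological dimension}

By \eqref{eq:numerics}, we have $n-m+1\ge c+2$. Theorem~\ref{thm:model}\,(2) and Proposition~\ref{prop:compare}\,(1) therefore give $H^q_P(S)\simeq H^q_J(S)_u$ for $q\ge n-m+1$. By Lemma~\ref{lem:cohJ}\,(1), it follows that
\begin{equation}
\label{eq:cdP}
\cd(S,P)=\cd(S_\frako,PS_\frako)=n-m+1.
\end{equation}
In particular, $o$ lies on $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $R$ be the completion of $\calO_{\PP^n,o}$, a power series ring in $n$ variables over $k$. Let $\widehat P\subset R$ be the extension of the ideal of $Y$. Since $\calO_{Y,o}$ is normal and excellent, its completion $R/\widehat P$ is a normal local ring. So $\widehat P$ is a prime of height $c$.

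Both $R$ and $S_\frako$ are faithfully flat over $\calO_{\PP^n,o}$, and $PS_\frako$ is extended from the ideal of $Y$. By flat base change for local cohomology and \eqref{eq:cdP},
\[
\cd(R,\widehat P)=n-m+1=n-\fl{\frac{n-1}{t}}.
\]

To compare with \eqref{eq:HL}, write $n=2ts+\rho$ with $0\le\rho<2t$. The sum $\lfloor n/2t\rfloor+\lfloor(n-1)/2t\rfloor$ equals $2s-1$ if $\rho=0$, and equals $2s$ otherwise. The number $\lfloor(n-1)/t\rfloor$ equals $2s-1$ if $\rho=0$, equals $2s$ if $1\le\rho\le t$, and equals $2s+1$ if $\rho>t$. This proves the last assertion.
\end{proof}

Adding a variable gives examples of even height. Write $\gamma(n,c)$ for the largest cohomological dimension of a prime of height $c$ with normal quotient in $k[[x_1,\dots,x_n]]$.

\begin{corollary}[Linear growth in every height at least three]
\label{cor:growth}
One has the following:
\begin{enumerate}[\quad\rm(1)]
\item If $c\ge3$ is odd, then $\displaystyle\lim_{n\rightarrow\infty}\frac{\gamma(n,c)}{n}=\frac{c-1}{c+1}$.

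\item If $c=2t\ge4$, and $n-1$ satisfies the hypothesis of Theorem~\ref{thm:local}, then
\[
\gamma(n,c)\ge n-\fl{\frac{n-2}{t}}.
\]
In particular, equality holds in \eqref{eq:HL} for some $P$ when $n=(2s+1)t+1$ with $2\le s\le t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:local} and \eqref{eq:HL}.

For (2), let $P_0\subset R_0=k[[x_1,\dots,x_{n-1}]]$ be the prime of height $2t-1$ given by Theorem~\ref{thm:local}. Set $R=R_0[[x_n]]$ and $P_1=P_0R+(x_n)$. Then $P_1$ has height $2t$, and $R/P_1=R_0/P_0$ is normal. We have $H^{q+1}_{P_1}(R)\simeq H^q_{P_0}(H^1_{(x_n)}(R))$, and $H^1_{(x_n)}(R)$ is a nonzero free $R_0$-module. Hence
\[
\cd(R,P_1)=\cd(R_0,P_0)+1=n-\fl{\frac{n-2}{t}}.
\]
If $n=(2s+1)t+1$ with $2\le s\le t$, this number is $n-2s$. Writing $n=s(c+1)+(t+1-s)$ shows that the right hand side of \eqref{eq:HL} is also $n-2s$.
\end{proof}

\subsection{The Barth--Lefschetz range}

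\begin{proof}[Proof of Theorem~\ref{thm:global}]
The ring $S/P$ is normal by Theorem~\ref{thm:model}\,(1), and $\cd(S,P)$ was computed in \eqref{eq:cdP}. By \eqref{eq:numerics}, we have $m<n-c$. So for $i\le m$, Theorem~\ref{thm:model}\,(3) and Proposition~\ref{prop:compare}\,(2) give
\[
H^i(\PP^n,Y;\Lambda)\simeq H^i_c(D_+(u)-Z,\Lambda)\simeq H^i_c(D_+(u)-L,\Lambda).
\]
Since $D_+(u)$ is an affine open neighborhood of $o$, the theorem follows from Lemma~\ref{lem:cohJ}\,(2).
\end{proof}

Let us recall how \eqref{eq:HL} yields a Barth theorem over $\CC$; see \cite{Ly2} for an \'etale treatment of such results. Let $X\subset\PP^n_\CC$ be a variety of codimension $c$ whose homogeneous coordinate ring is normal, and set
\[
r=\fl{\frac{n+1}{c+1}}+\fl{\frac{n}{c+1}}.
\]
Applying \eqref{eq:HL} at the vertex of the cone shows that coherent sheaves on $\PP^n-X$ have no cohomology above degree $n-r$. By the algebraic de~Rham theorem, $H^i(\PP^n-X,\CC)=0$ for $i>2n-r$. Poincar\'e duality then gives
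\begin{equation}
\label{eq:Barth}
H^i(\PP^n,X;\QQ)=0\qquad\text{for } i<r.
\end{equation}

\begin{corollary}
\label{cor:Barth}
Let $c\ge3$ be odd, let $s\ge2$, and set $n=s(c+1)$. There is a projectively normal variety $Y\subset\PP^n_\CC$ of codimension $c$ whose homogeneous ideal attains the bound \eqref{eq:HL} in $n+1$ variables, and for which
\[
H^{2s-1}(Y,\QQ)\neq0.
\]
In particular, the range in \eqref{eq:Barth} cannot be enlarged for these $n$ and $c$.
\end{corollary}

\begin{proof}
Here $n=2st\ge4t$ and $m=2s=r$. The variety $Y$ of Theorem~\ref{thm:global} thus satisfies $\cd(S,P)=n+1-r$ and $H^{2s}(\PP^n,Y;\QQ)\neq0$. Since $s\le\dim Y$, the restriction map $H^{2s}(\PP^n,\QQ)\to H^{2s}(Y,\QQ)$ is injective. Since $H^{2s-1}(\PP^n,\QQ)=0$, we conclude that $H^{2s-1}(Y,\QQ)\simeq H^{2s}(\PP^n,Y;\QQ)$.
\end{proof}

\begin{example}[Codimension three]
For each $s\ge2$, we obtain a projectively normal variety $Y\subset\PP^{4s}_\CC$ of codimension three with $H^{2s-1}(Y,\QQ)\neq0$. By \eqref{eq:cdP}, it cannot be defined set-theoretically by fewer than $2s+1$ equations, even near the point $o$. In contrast, Barth's theorem \cite{Ba} says that a smooth subvariety of codimension three in $\PP^{4s}_\CC$ has the rational cohomology of projective space in all degrees up to $4s-6$.
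\end{example}

\end{document}
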